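\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{theo-def}[prop]{Theorem-Definition}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newcommand{\bt}{\mathbf t}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Hel}{\operatorname{Hel}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\RFlux}{\operatorname{RFlux}}

\begin{document}
\title{Relative Helicity and Tiling Twist for Arbitrary Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khesin and Saldanha showed that the twist of a 3D domino tiling is the relative helicity of a vector field, provided that the relative flux vanishes. We remove this hypothesis. In any cubiculated region, the relative helicities of two tilings of equal flux, computed with potentials of integral circulation, fill exactly the residue class in $\ZZ/m\ZZ$ given by the difference of their twists. For regions in $\RR^3$ we also remove the hypothesis of equal flux. Finally, the five pipes of Khesin and Saldanha turn out to be fibres of a section of a sphere bundle, and flux and twist are the homotopy invariants of this section.
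\end{abstract}

\section{Introduction}

Two invariants govern the local moves between domino tilings of a three-dimensional region $\cR$. The \emph{flux} is a class in $H_1(\cR;\ZZ)$. The \emph{twist} compares tilings of equal flux and takes values in $\ZZ/m\ZZ$, where the \emph{modulus} $m\ge0$ depends on the flux. Together they decide whether two tilings can be joined by flips after refinement \cite{FKMS}; see also \cite{MS} and the survey \cite{survey}.

Khesin and Saldanha \cite{KS} gave the twist a hydrodynamical meaning. They lay five pipes of flux $\varphi$ in every domino of a tiling $\bt$ and obtain a divergence-free field $\xi_\bt$. After closing up the pipes by an isolating shell outside $\cR$, they prove that
\begin{equation}\label{eq:KS}
\Hel(\xi_{\bt_1})-\Hel(\xi_{\bt_0})=36\varphi^2\bigl(\Tw(\bt_1)-\Tw(\bt_0)\bigr)
\end{equation}
for tilings of equal flux whose relative flux $\RFlux(\bt_i)\in H_1(\cR,\partial\cR;\RR)$ is zero. Without the last hypothesis no shell makes the field exact \cite[Lemma 5.3]{KS}, and the left side of \eqref{eq:KS} is undefined. The hypothesis excludes every case with $m\ne0$. In some regions, including some flat tori, it excludes all tilings (Section~\ref{sec:extra}).

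In this paper we extend \eqref{eq:KS} to every value of the relative flux. We also allow the five pipes to be replaced by any \emph{pattern}. This is a piecewise smooth divergence-free field in a domino, invariant under quarter turns, which has the same profile and the same flux $\varphi>0$ on all ten outer squares (Definition~\ref{def:pattern}).

Let $\omega_\bt$ be the closed 2-form corresponding to $\xi_\bt$. A \emph{potential} for the pair $(\bt_0,\bt_1)$ is a 1-form $\alpha$ with $d\alpha=\omega_{\bt_1}-\omega_{\bt_0}$ and $\alpha|_{\partial\cR}=0$. Its \emph{relative helicity} is
\[
\Hel(\alpha)=\int_\cR\alpha\wedge(\omega_{\bt_0}+\omega_{\bt_1}).
\]
When a shell exists, this is the left side of \eqref{eq:KS}. When the relative flux is nonzero, it takes every real value as $\alpha$ varies, so the potential must be restricted. Call $\alpha$ \emph{integral} if its circulation along every edge of the cubiculation lies in $6\varphi\ZZ$. Our main result is that this restriction leaves precisely the ambiguity of the twist.

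\begin{theo}\label{theo:main}
Let $\bt_0,\bt_1$ be tilings of a cubiculated region $\cR$, and fix any pattern. Integral potentials exist if and only if the tilings have the same flux. In that case
\begin{equation}\label{eq:main}
\Bigl\{\frac{\Hel(\alpha)}{36\varphi^2}\ :\ \alpha\text{ an integral potential}\Bigr\}
=\Tw(\bt_1)-\Tw(\bt_0)+m\ZZ
\end{equation}
as subsets of $\RR$, and the modulus is given by $m\ZZ=2\,\RFlux(\bt_0)\cdot H_2(\cR;\ZZ)$.
\end{theo}

Here the dot is the intersection pairing. For five pipes and zero relative flux we have $m=0$, and \eqref{eq:main} becomes \eqref{eq:KS}. The formula for $m$ contains the assertion, made without proof in \cite[Remark 7.4]{KS}, that $m=0$ exactly when the relative flux vanishes. Our proof is a direct computation and does not use connectivity under flips and trits. It also gives a closed formula \eqref{eq:sum} for the twist in any region, which needs neither refinements nor embedded surfaces.

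The twist has a free additive constant in each flux class. For regions in space these constants can be chosen so that the hypothesis of equal flux disappears as well.

\begin{theo}\label{theo:allflux}
Let $\cR\subset\RR^3$ be a cubiculated region, and fix any pattern. Let $M$ be a box containing $\cR$ in its interior, with one open unit cube removed from each bounded component of $\RR^3\smallsetminus\cR$. Then all tilings of $\cR$ have the same modulus $m$. There exist a common divergence-free extension of the fields $\xi_\bt$ to $M$ and a choice of the additive constants in $\Tw$ such that \eqref{eq:main}, with potentials on $M$, holds for \emph{every} pair of tilings. If $m=0$, the extension continues to a compactly supported field in $\RR^3$, and \eqref{eq:KS} holds for every pair.
\end{theo}

Behind these statements is a map to the sphere. We construct a flat Euclidean vector bundle $E\to\cR$ of rank three, trivial for $\cR\subset\RR^3$, and an explicit unit section $n_\bt$ of $E$ for each tiling. Its boundary values do not depend on $\bt$. Inside a domino, the preimages of the six coordinate directions are the five pipes and the empty set. The factor $36\varphi^2$ is then the square of the total area $6\varphi$ of the sphere, as in Whitehead's formula for the Hopf invariant \cite{Wh}.

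\begin{theo}\label{theo:homotopy}
For two tilings $\bt_0,\bt_1$ of any cubiculated region, the following are equivalent:
\begin{enumerate}
\item the sections $n_{\bt_0}$ and $n_{\bt_1}$ are homotopic relative to $\partial\cR$;
\item some integral potential has zero relative helicity;
\item the tilings have the same flux and the same twist;
\item some refinements of the tilings are joined by flips.
\end{enumerate}
\end{theo}

The equivalence of (3) and (4) is \cite[Theorem 1(b)]{FKMS}, and we only quote it.

\begin{remark}
Two papers on dimer models are close to ours. Freedman, Hastings, Nayak and Qi \cite{FHNQ} assign a map to the sphere to each dimer cover of $\ZZ^d$. Their vectors at the lattice sites agree with $n_\bt$ up to a global sign. For covers that are periodic or columnar near infinity, they state a weak homotopy equivalence with a mapping space in the limit of their refinements, and sketch its proof. This anticipates (1)$\Leftrightarrow$(4) in those cases. Theorem~\ref{theo:homotopy} allows arbitrary boundaries and nontrivial $E$, and identifies the homotopy invariant with the twist and the helicity.

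Bednik \cite{Be} defines a flip-invariant Hopf number for dimers on the cubic lattice by a discrete Chern--Simons sum, using specially chosen background weights. Formula \eqref{eq:sum} is a relative version of that sum. The indeterminacy by twice a cohomology class is familiar from Pontryagin's classification of maps from a 3-complex to $\Ss^2$ \cite{Po}.
\end{remark}

Section~\ref{sec:tilings} recalls flux and twist, and Section~\ref{sec:helicity} treats potentials. In Section~\ref{sec:patterns} we construct $n_\bt$ and show that the helicity does not depend on the pattern. Section~\ref{sec:key} contains the computations needed for Theorem~\ref{theo:main}, which is proved in Section~\ref{sec:proof}. The other two theorems are proved in Section~\ref{sec:other}, and Section~\ref{sec:extra} gives examples. The Appendix derives the form of Pontryagin's classification that we use.

Helicity is quadratic in the field, so \emph{from now on we take $\varphi=1/6$}.

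\section{Domino tilings, flux and twist}\label{sec:tilings}

As in \cite{FKMS}, a \emph{cubiculated region} $\cR$ is a finite cubical complex which is a connected oriented 3-manifold, possibly with boundary, with four cubes around each interior edge. Cubes are black or white, and cubes sharing a square have different colours. A \emph{domino} is a pair of such cubes, and a \emph{tiling} is a partition of the cubes into dominoes. A \emph{flip} exchanges the two tilings of a $2\times2\times1$ block. The \emph{refinement} $\cR'$ cuts each cube into $5^3$ cubes, with the corners keeping their colour. The refinement $\bt'$ cuts each domino into $5^3$ dominoes parallel to it. Iterated refinements are denoted by $\cR^{(k)}$ and $\bt^{(k)}$.

Orient every square so that its normal points out of a black cube or into a white one. We identify a tiling $\bt$ with the 2-cochain equal to $1$ on the middle squares of its dominoes and to $0$ elsewhere. Then
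\[
c_\bt=\bt-\tfrac16
\]
is a cocycle. Its class in $H^2(\cR;\RR)$ is Poincar\'e dual to the relative flux of \cite{KS}, so that $\RFlux(\bt)\cdot\Sigma=\langle c_\bt,\Sigma\rangle$ for $\Sigma\in H_2(\cR;\ZZ)$.

Let $\cR^*$ be the dual complex, whose vertices are the centres of the cubes. Under $C^k(\cR,\partial\cR)=C_{3-k}(\cR^*)$, a domino becomes an edge directed from black to white. Two tilings have the \emph{same flux} if $[\bt_1-\bt_0]=0$ in $H_1(\cR;\ZZ)$. Equivalently,
\begin{equation}\label{eq:a}
\delta a=\bt_1-\bt_0\quad\text{for some }a\in C^1(\cR,\partial\cR;\ZZ).
\end{equation}
We use integer coefficients here, as the definition of the twist requires.

A \emph{discrete surface} $S$ is an embedded compact oriented surface made of squares of $\cR^*$. It is a \emph{Seifert surface} for $(\bt_0,\bt_1)$ if $\partial S=\bt_1-\bt_0$. In particular, a closed surface is a Seifert surface for $(\bt,\bt)$. Put $\varepsilon(v)=1$ at black vertices and $\varepsilon(v)=-1$ at white ones. At an interior vertex $v$ of $S$ the two tilings have the same domino. Let $\operatorname{side}(v)$ be $1$, $-1$ or $0$ according as its edge leaves $S$ on the positive side, leaves it on the negative side, or lies in $S$. Define
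\[
\Phi(\bt_0;S)=\sum_{v\in S\smallsetminus\partial S}\varepsilon(v)\operatorname{side}(v).
\]

\begin{theo-def}[{\cite[Sections 5--7]{FKMS}}]\label{def:twist}
Every class in $H_2(\cR;\ZZ)$ is represented by a closed discrete surface $S$ in some refinement $\cR^{(k)}$. The numbers $\Phi(\bt_0^{(k)};S)$ for all such closed surfaces generate a group $m\ZZ$, and $m\ge0$ is the \emph{modulus} of $\bt_0$.

If $\bt_0$ and $\bt_1$ have the same flux, then for some $k$ there are tilings $\hat\bt_i$, obtained from $\bt_i^{(k)}$ by flips, which admit a Seifert surface $S$. The \emph{twist} is defined by
\[
\Tw(\bt_1)-\Tw(\bt_0)=\Phi(\hat\bt_0;S)\pmod m .
\]
\end{theo-def}

The global sign of $\Tw$ depends on orientation conventions. With ours, twist and helicity increase together, as in \cite{KS}.

\section{Relative helicity without a shell}\label{sec:helicity}

\subsection{Piecewise smooth forms}

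Let $M$ be a compact connected oriented cubiculated 3-manifold. A \emph{form} on $M$ is a collection of smooth forms on the closed cubes of some refinement whose restrictions to common faces agree. Restriction always means pull-back. Closed 2-forms thus correspond to divergence-free fields with continuous normal components.

We use the standard properties of such forms. Stokes' formula holds, a form on a subcomplex extends to the whole complex, and integration identifies their absolute and relative cohomology with real cohomology, respecting products. In particular, for 1-forms $\alpha$ and $\gamma$,
\begin{equation}\label{eq:stokes}
\int_M\alpha\wedge d\gamma=\int_M\gamma\wedge d\alpha\qquad\text{if }\alpha|_{\partial M}=0.
\end{equation}

Each cochain $c$ has a \emph{Whitney form} $W(c)$, linear in $c$. On the cube $[0,1]^3$, an edge in the $x$ direction contributes $\lambda(y)\mu(z)\,dx$, and a square normal to that direction contributes $\lambda(x)\,dy\wedge dz$. Here each of $\lambda,\mu$ is whichever of the functions $s$ and $1-s$ equals $1$ on the cell. The cube itself contributes its volume form. One has $dW=W\delta$, and the integral of $W(c)$ over a cell is the value of $c$ there. If $c$ vanishes on $\partial M$, so does $W(c)$.

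\subsection{Potentials}

\begin{definition}
A \emph{potential} for a pair $(\omega_0,\omega_1)$ of closed 2-forms on $M$ is a 1-form $\alpha$ with $d\alpha=\omega_1-\omega_0$ and $\alpha|_{\partial M}=0$. It is \emph{integral} if $\int_e\alpha\in\ZZ$ for every edge $e$ of $M$. We put $\Hel(\alpha)=\int_M\alpha\wedge(\omega_0+\omega_1)$.
\end{definition}

This integral is a variant of the expression of Finn and Antonsen \cite{FA} for the relative helicity of Berger and Field \cite{BF}.

\begin{lemma}\label{lem:pot}
Let $\alpha$ be a potential for $(\omega_0,\omega_1)$.
\begin{enumerate}
\item[(a)] If $\alpha'$ is a potential for $(\omega_1,\omega_2)$, then the potential $\alpha+\alpha'$ for $(\omega_0,\omega_2)$ has helicity $\Hel(\alpha)+\Hel(\alpha')$.
\item[(b)] For a given pair, $\Hel(\alpha)$ depends only on the integrals of $\alpha$ over the edges. The helicities of the integral potentials, if there are any, form a coset of the group $2\langle[\omega_0],H_2(M;\ZZ)\rangle$.
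\item[(c)] If $\omega_0=dA$, then $\Hel(\alpha)=\int_M(A+\alpha)\wedge\omega_1-\int_MA\wedge\omega_0$.
\item[(d)] Let $\beta_0,\beta_1$ be 1-forms with the same restriction to $\partial M$, and let $J_i=\int_M\beta_i\wedge(2\omega_i+d\beta_i)$. Then $\alpha+\beta_1-\beta_0$ is a potential for $(\omega_0+d\beta_0,\,\omega_1+d\beta_1)$, with helicity $\Hel(\alpha)+J_1-J_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the two quantities differ by $\int\alpha\wedge d\alpha'-\int\alpha'\wedge d\alpha$, which vanishes by \eqref{eq:stokes}.

For (b), any other potential is $\alpha+\gamma$, with $\gamma$ closed and $\gamma|_{\partial M}=0$. By \eqref{eq:stokes},
\begin{equation}\label{eq:gauge}
\Hel(\alpha+\gamma)-\Hel(\alpha)=2\int_M\gamma\wedge\omega_0=2\langle[\omega_0],\Sigma\rangle,
\end{equation}
where $\Sigma\in H_2(M;\RR)$ is dual to $[\gamma]\in H^1(M,\partial M;\RR)$. The edge integrals of $\gamma$ determine $\Sigma$, and $\Sigma$ comes from $H_2(M;\ZZ)$ if they are integers. Every integer class arises from some $\gamma=W(z)$, with $z$ an integer relative cocycle.

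In (c), the right side is $\int\alpha\wedge\omega_1+\int A\wedge d\alpha$, and we apply \eqref{eq:stokes}.

In (d), by \eqref{eq:stokes} the helicity changes by
\[
\int(\beta_0+\beta_1)\wedge(\omega_1-\omega_0)+\int(\beta_1-\beta_0)\wedge(\omega_0+\omega_1)+\int(\beta_1-\beta_0)\wedge d(\beta_0+\beta_1).
\]
The first two terms add up to $2\int\beta_1\wedge\omega_1-2\int\beta_0\wedge\omega_0$. The third also equals $\int(\beta_0+\beta_1)\wedge d(\beta_1-\beta_0)$. Averaging its two expressions gives $\int\beta_1\wedge d\beta_1-\int\beta_0\wedge d\beta_0$.
\end{proof}

\begin{remark}\label{rem:shell}
Suppose that a common shell extends $\omega_0$ and $\omega_1$ to null-homologous fields in a larger manifold. If $A$ is a primitive of the first extension, then $A+\alpha$ is a primitive of the second, where $\alpha$ is extended by zero. By (c), $\Hel(\alpha)$ is the difference of their ordinary helicities. This is the relative helicity used in \cite{KS}.
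\end{remark}

\section{Patterns, pipes and spheres}\label{sec:patterns}

\subsection{Patterns}

Let $D=[-1,1]\times[-\frac12,\frac12]^2$ be the model domino, with black half $x\le0$.

\begin{definition}\label{def:pattern}
Let $\rho$ be a 2-form of integral $1/6$ on the oriented unit square, invariant under quarter turns. A \emph{pattern} with profile $\rho$ is a closed 2-form on $D$ which is invariant under quarter turns about the $x$-axis and restricts to $-\rho$ on each of the ten outer squares, oriented as in Section~\ref{sec:tilings}.
\end{definition}

The five pipes of \cite[Section 5.1]{KS} form a pattern. Given a tiling $\bt$, copy a pattern into each domino by an isometry preserving orientation and colours. The copies fit together to give a closed form $\omega_\bt$ on $\cR$. By Stokes' formula the middle square of a domino carries flux $5/6$. Hence
\begin{equation}\label{eq:periods}
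\int_s\omega_\bt=c_\bt(s)\quad\text{for every square }s.
\end{equation}

\subsection{The five pipes as fibres}\label{sec:sphere}

Take the tangent bundle of each cube, and glue the bundles of adjacent cubes by the \emph{reflection} in their common square. Around an interior edge the four reflections compose to the identity. The link of a vertex is a sphere or a disc, so vertices impose no further condition. We obtain a flat Euclidean bundle $E\to\cR$. Orient it like $\cR$ over white cubes and oppositely over black ones. For $\cR\subset\RR^3$, it is trivialized by applying $\operatorname{diag}((-1)^i,(-1)^j,(-1)^k)$ over the cube with lowest corner $(i,j,k)$.

Let $\sigma$ be the 2-form on the unit sphere bundle of $E$ which, in flat trivializations, is the area form of $\Ss^2$ with total area $1$.

The vector from the centre of a cube to a point of that cube defines a continuous section $F$ of $E$, which vanishes only at the centres. We cancel these zeros in pairs along the dominoes, much as in Turaev's construction of vector fields from Euler chains \cite{Tu}. Over $D$, in the trivialization given by the black cube, $F=(\frac12-|x|,\,y,\,z)$. Replace it by
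\[
F_D=\Bigl(\tfrac12-|x|-(1-|x|)(1-4y^2)(1-4z^2),\ y,\ z\Bigr).
\]
This section equals $F$ on $\partial D$ and commutes with quarter turns. It has no zeros, because its first coordinate is $-\frac12$ when $y=z=0$. Making this replacement in every domino of $\bt$ and normalizing, we obtain the unit section $n_\bt$. On $\partial\cR$ and on the 1-skeleton of $\cR$ it equals $F/|F|$, whatever the tiling.

On each outer square of a domino, $n_\bt^*\sigma$ restricts to $-\rho$, where $\rho$ is the solid angle seen from the centre of the cube, divided by $4\pi$. So the forms $n_\bt^*\sigma$ come from a pattern, which we call the \emph{spherical pattern}.

\begin{remark}
Under $F_D/|F_D|$, the preimage of $-e_1$ is the axis of $D$, and the preimage of $e_1$ is empty. The preimages of $\pm e_2$ are the two arcs $z=0$, $8y^2(1-|x|)=1$, $|x|\le\frac12$. Each joins the centre of a lateral black square to the centre of the neighbouring white one. The preimages of $\pm e_3$ are obtained by a quarter turn. Up to isotopy, these five arcs are the cores of the pipes of \cite{KS}.
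\end{remark}

\subsection{Independence of the pattern}

\begin{lemma}\label{lem:patterns}
Let $\omega_\bt$ and $\bar\omega_\bt$ come from two patterns. There are 1-forms $\beta_\bt$ with $d\beta_\bt=\bar\omega_\bt-\omega_\bt$ and zero restriction to every edge of $\cR$, such that neither $\beta_\bt|_{\partial\cR}$ nor $\int_\cR\beta_\bt\wedge(2\omega_\bt+d\beta_\bt)$ depends on $\bt$.

Consequently, $\alpha\mapsto\alpha+\beta_{\bt_1}-\beta_{\bt_0}$ is a bijection between the potentials for the two patterns, and it preserves edge integrals and helicity.
\end{lemma}

\begin{proof}
Denote the patterns by $\omega,\bar\omega$ and their profiles by $\rho,\bar\rho$. The form $\rho-\bar\rho$ has integral zero. Hence it equals $db$ for a 1-form $b$ with zero restriction to the boundary of the square. By averaging, we may take $b$ invariant under quarter turns.

Ten copies of $b$ define a form on $\partial D$. Extend it to a form $\beta$ on $D$. Then $\bar\omega-\omega-d\beta$ is closed and vanishes on $\partial D$. Since $H^2(D,\partial D)=0$, we can correct $\beta$, keeping its boundary values, so that $d\beta=\bar\omega-\omega$. Averaging makes $\beta$ invariant under quarter turns.

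Copies of $\beta$ in the dominoes of $\bt$ fit together to give $\beta_\bt$. This form vanishes on all edges and equals $b$ on each square of $\partial\cR$. Every domino contributes the same amount to the integral in the statement, and all tilings have the same number of dominoes. The last assertion follows from Lemma~\ref{lem:pot}(d).
\end{proof}

We may therefore write $\cH(\bt_0,\bt_1)\subset\RR$ for the set of helicities of integral potentials, without naming the pattern. By \eqref{eq:periods} and Lemma~\ref{lem:pot}(b), this set is either empty or a coset of
\[
P(\bt_0)=2\langle c_{\bt_0},H_2(\cR;\ZZ)\rangle=2\,\RFlux(\bt_0)\cdot H_2(\cR;\ZZ).
\]
The group $P(\bt_0)$ depends only on the flux of $\bt_0$.

\section{Key examples}\label{sec:key}

\begin{example}[The Whitney pattern]\label{ex:whitney}
The forms $\omega_\bt=W(c_\bt)$ come from a pattern with constant profile. If $a$ satisfies \eqref{eq:a}, then $W(a)$ is an integral potential. We compute its helicity $T(a)$.

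On a cube $Q$, the coefficient of $dx$ in $W(a)$ does not depend on $x$, while the coefficient of $dy\wedge dz$ in $W(c_\bt)$ depends only on $x$. The same holds in the other two directions. So $\int_QW(a)\wedge W(c_\bt)$ is the scalar product of the mean values of the two corresponding vector fields.

The mean of the first is $N(Q)=\frac14\sum_{e\subset Q}a(e)\,\vec e$, where $\vec e$ is the unit vector along the edge $e$. In the mean of the second, the terms $-\frac16$ on opposite faces cancel. What remains is $\frac12\varepsilon(Q)u(Q)$, where $u(Q)$ is the unit vector from $Q$ to its partner in $\bt$. Writing $u_i$ for this vector in $\bt_i$, we get
\begin{equation}\label{eq:cubes}
T(a)=\sum_Q\varepsilon(Q)\,N(Q)\cdot\frac{u_0(Q)+u_1(Q)}2 .
\end{equation}
For a domino $d$, let $\ell_d$ be the sum of its eight unit edges parallel to its axis, all directed from the black end towards the white end. Grouping the terms of \eqref{eq:cubes} by dominoes gives
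\begin{equation}\label{eq:sum}
T(a)=\frac18\sum_{d\in\bt_0}a(\ell_d)+\frac18\sum_{d\in\bt_1}a(\ell_d).
\end{equation}
Theorem~\ref{theo:main} will show that this is an integer representing $\Tw(\bt_1)-\Tw(\bt_0)$, for every solution $a$ of \eqref{eq:a}.
\end{example}

\begin{example}[Flips and trits]\label{ex:flip}
For a flip, take $a=\pm1$ on the central edge of the $2\times2\times1$ block and $a=0$ elsewhere. That edge is perpendicular to the axis of every domino containing it. Hence $T(a)=0$, and $\cH(\bt_0,\bt_1)=P(\bt_0)$.

As a check on \eqref{eq:sum}, consider a \emph{trit}, which exchanges the two tilings of $[-1,1]^3$ with the cubes $[0,1]^3$ and $[-1,0]^3$ removed. Suppose that $[0,1]^3$ is a black cube of $\cR$. Let $a=1$ on the three edges from $0$ to $e_1,e_2,e_3$ and $a=0$ elsewhere, and number the tilings so that \eqref{eq:a} holds. Then $a(\ell_d)=1$ for the three old and the three new dominoes. The same holds for the domino covering $[0,1]^3$, which is counted twice. Thus $T(a)=8/8=1$.
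\end{example}

\begin{example}[Refinement]\label{ex:refine}
Refine the model domino $D$ and put the Whitney pattern in each of its $125$ small dominoes. The resulting form is invariant under quarter turns. On all ten large outer squares it has the same checkerboard profile, of integral $(13-12)/6$. So it is again a pattern, and the form it assigns to $\bt$ is the Whitney form $W(c_{\bt'})$ of $\cR'$.

It follows that $P(\bt')=P(\bt)$. Moreover, a potential which is integral in $\cR'$ is integral in $\cR$. Hence $\cH(\bt_0',\bt_1')\subseteq\cH(\bt_0,\bt_1)$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

It remains to compare the sum $T$ with the combinatorial quantity $\Phi$. The two agree exactly, before any reduction modulo $m$.

\begin{lemma}\label{lem:surface}
Let $S$ be a Seifert surface for $(\bt_0,\bt_1)$, possibly closed, and let $a_S\in C^1(\cR,\partial\cR;\ZZ)$ be the dual cochain. Then $T(a_S)=\Phi(\bt_0;S)$.
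\end{lemma}

\begin{proof}
We identify cubes with their centres. In \eqref{eq:cubes} only the vertices $v$ of $S$ contribute, and $N(v)$ is a quarter of the sum of the positive unit normals of the squares of $S$ at $v$.

The coordinate planes cut a small sphere about $v$ into eight triangles, forming an octahedron whose vertices are the six coordinate directions. The surface meets this sphere in a subgraph $\Gamma$ of the octahedron. If $v$ is interior to $S$, then $\Gamma$ is a simple cycle. If $v\in\partial S$, it is a simple path with ends $u_0(v)$ and $u_1(v)$.

For an interior edge $e$ of $S$, write the dihedral angle on the positive side as $\pi+\kappa(e)\pi/2$. Let $K(v)$ be the sum of $\kappa(e)$ over the interior edges of $S$ at $v$.

\emph{Cycles.} Let $\Gamma$ be a simple cycle whose positive side consists of $p$ triangles. For any vertex $u$ of the octahedron, let $k(u)$ be the number of these triangles containing $u$, and put $\kappa(u)=k(u)-2$. For $u\in\Gamma$ this agrees with $\kappa$ of the corresponding edge. The Gauss--Bonnet formula for the positive side reads
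\[
p\,\frac\pi2+\sum_{w\in\Gamma}\Bigl(\pi-k(w)\frac\pi2\Bigr)=2\pi,\qquad\text{that is,}\qquad p-4=\sum_{w\in\Gamma}\kappa(w).
\]
Comparing the triangles on the two sides of the equator $u^\perp$ gives $4N\cdot u=k(u)-k(-u)$. Also $k(u)+k(-u)=p$. Therefore
\begin{equation}\label{eq:cycle}
N\cdot u=\frac{\kappa(u)}2-\frac14\sum_{w\in\Gamma}\kappa(w).
\end{equation}
At an interior vertex we have $u_0=u_1=u$, so its term in \eqref{eq:cubes} is $\varepsilon(v)\bigl(\frac12\kappa(u)-\frac14K(v)\bigr)$.

\emph{Paths.} We claim that at a boundary vertex
\begin{equation}\label{eq:path}
N(v)\cdot\frac{u_0+u_1}2=-\frac14K(v).
\end{equation}
If $\Gamma$ is a single edge, both sides vanish.

If $u_1=-u_0$, then $\Gamma$ goes from one pole to the equator, follows the equator for zero or more steps, and goes on to the other pole. It makes either no turn or two opposite turns, so again both sides vanish.

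In the remaining case, close $\Gamma$ to a simple cycle by adding the edge $u_1u_0$. This changes $N$ by a vector orthogonal to $u_0$ and $u_1$. Now average \eqref{eq:cycle} over $u=u_0$ and $u=u_1$. The terms $\kappa(u_0)$ and $\kappa(u_1)$ cancel, and \eqref{eq:path} remains.

\emph{Summation.} We have shown that
\[
T(a_S)=\sum_{v\in S\smallsetminus\partial S}\varepsilon(v)\frac{\kappa(u(v))}2-\frac14\sum_{v\in S}\varepsilon(v)K(v).
\]
The second sum is zero, since every interior edge has one black and one white end. In the first sum, $\frac12\kappa(u(v))=\operatorname{side}(v)$ whenever the domino at $v$ leaves $S$. If that domino lies in $S$, its other end is also an interior vertex, because the domino belongs to both tilings. The contributions of its two ends then cancel. What is left is $\Phi(\bt_0;S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By \eqref{eq:periods} and Stokes' formula, the edge integrals of an integral potential solve \eqref{eq:a}. Conversely, if \eqref{eq:a} has a solution, then Example~\ref{ex:whitney} and Lemma~\ref{lem:patterns} give an integral potential for every pattern. This proves the first assertion.

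Next we find the modulus. Let $S$ be a closed discrete surface in $\cR^{(k)}$. Apply Lemma~\ref{lem:surface} to the pair $(\bt_0^{(k)},\bt_0^{(k)})$, and then \eqref{eq:gauge} with $\alpha=0$ and $\gamma=W(a_S)$. By Example~\ref{ex:refine} and \eqref{eq:periods}, refinement does not change the class $[c_{\bt_0}]$. So
\[
\Phi(\bt_0^{(k)};S)=T(a_S)=2\langle c_{\bt_0},[S]\rangle .
\]
Such surfaces represent all of $H_2(\cR;\ZZ)$, and hence $m\ZZ=P(\bt_0)$.

Finally, let $\bt_0,\bt_1$ have the same flux, and take $k$, $\hat\bt_0$, $\hat\bt_1$ and $S$ as in Theorem-Definition~\ref{def:twist}. Then
\[
\Phi(\hat\bt_0;S)\in\cH(\hat\bt_0,\hat\bt_1)=\cH(\bt_0^{(k)},\bt_1^{(k)})\subseteq\cH(\bt_0,\bt_1).
\]
The membership is Lemma~\ref{lem:surface}. The equality follows from Example~\ref{ex:flip} and Lemma~\ref{lem:pot}(a), and the inclusion from Example~\ref{ex:refine}. Since $\cH(\bt_0,\bt_1)$ is a coset of $P(\bt_0)=m\ZZ$, it equals $\Phi(\hat\bt_0;S)+m\ZZ$. This is \eqref{eq:main}.
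\end{proof}

\section{Homotopy classes and tilings of different flux}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{theo:homotopy}]
By Lemma~\ref{lem:patterns}, condition (2) does not depend on the pattern. For the spherical pattern it is equivalent to (1), by Proposition~\ref{prop:pont}(c) in the Appendix. It is equivalent to (3) by Theorem~\ref{theo:main}. The equivalence of (3) and (4) is \cite[Theorem 1(b)]{FKMS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:allflux}]
Since $\cR$ is a manifold, the components of its complement have disjoint closures. Thus $M$ is a ball with disjoint balls removed, and
\[
H^2(M,\partial M;\ZZ)\cong H_1(M;\ZZ)=0,\qquad H^3(M;\ZZ)=0.
\]
By Alexander duality, the inclusion $\cR\subset M$ induces isomorphisms on $H_2$ and on $H^2$ with integer coefficients. Hence $H^3(M,\cR;\ZZ)=0$. The group $H_2(\cR;\ZZ)$ is generated by the components of $\partial\cR$, where $c_\bt$ does not depend on $\bt$. By Theorem~\ref{theo:main}, neither does $m$.

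Trivialize $E$, so that the $n_\bt$ are maps to $\Ss^2$. The only obstruction to extending one of them to $M$ lies in $H^3(M,\cR;\pi_2(\Ss^2))=0$. All the $n_\bt$ agree on $\partial\cR$, so one piecewise smooth extension serves for all. We obtain maps $\hat n_\bt:M\to\Ss^2$ which agree outside $\cR$, on $\partial M$, and on the 1-skeleton.

By Proposition~\ref{prop:pont}(a) and (b), every pair $(\hat n_{\bt_0}^*\sigma,\hat n_{\bt_1}^*\sigma)$ has integral potentials, and their helicities are integers. By Lemma~\ref{lem:pot}(b) and the isomorphism on $H_2$, these helicities form a class $h(\bt_0,\bt_1)\in\ZZ/m\ZZ$. Fix a tiling $\bt_*$ and put $\Tw(\bt)=h(\bt_*,\bt)$. Lemma~\ref{lem:pot}(a) gives
\[
h(\bt_0,\bt_1)=\Tw(\bt_1)-\Tw(\bt_0)\quad\text{for all }\bt_0,\bt_1 .
\]
If the two tilings have the same flux, an integral potential on $\cR$ extends by zero to $M$. So, by Theorem~\ref{theo:main}, this function is the twist on each flux class. This proves \eqref{eq:main} on $M$ for the spherical pattern.

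For another pattern, write $\omega_\bt=n_\bt^*\sigma+d\beta_\bt$ as in Lemma~\ref{lem:patterns}. Extend all the $\beta_\bt$ to $M$ by one and the same form, with zero restriction to every edge. Then $\hat n_\bt^*\sigma+d\beta_\bt$ extends $\omega_\bt$, and outside $\cR$ it does not depend on $\bt$. The integrals $J_0$ and $J_1$ of Lemma~\ref{lem:pot}(d) are still equal. Hence the helicities of the integral potentials are unchanged.

If $m=0$, then $\hat n_\bt$ has degree zero on every sphere of $\partial M$. It therefore extends to $\RR^3$, constant near infinity, in a way independent of $\bt$. Extend $\beta_\bt$ likewise, with compact support. Now \eqref{eq:KS} follows from Remark~\ref{rem:shell}.
\end{proof}

\section{Regions with no tiling of zero relative flux}\label{sec:extra}

In the following regions, \eqref{eq:KS} applies to no pair of tilings, while Theorem~\ref{theo:main} applies to every pair of equal flux.

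\begin{example}
Let $\cR=[0,13]^3\smallsetminus(4,9)^3$, as in \cite[Example 2.2]{KS}. The boundary $\Sigma$ of the cavity generates $H_2(\cR;\ZZ)$. Each of its six sides has $13$ squares of the corner colour and $12$ of the other, so $\langle c_\bt,\Sigma\rangle=\pm1$ and $m=2$. The region is simply connected, so all tilings have the same flux. For any two of them, the helicities of the integral potentials are either all the even integers or all the odd integers. The first case occurs exactly when some refinements are joined by flips.
\end{example}

\begin{example}
Let $\Lambda\subset\ZZ^3$ be the lattice of vectors with even coordinate sum, and let $\cR=\RR^3/p\Lambda$ with $p\ge3$ odd. Let $\bt$ match every black cube with the cube above it. The form $W(c_\bt)$ is cohomologous to its mean value $\frac12dx\wedge dy$. For the 2-torus $\Sigma$ spanned by $u,v\in p\Lambda$, this gives
\[
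2\langle c_\bt,\Sigma\rangle=u_1v_2-u_2v_1 .
\]
These numbers generate $p^2\ZZ$, so $m=p^2$ for $\bt$ and for its refinements. Passing to another tiling changes each number $2\langle c_\bt,\Sigma\rangle$ by an even integer. Hence every tiling of $\cR$, or of a refinement of $\cR$, has odd modulus and nonzero relative flux.
\end{example}

\section{Appendix: Pontryagin's invariant via helicity}

The next statement combines the classification of Pontryagin \cite{Po} with the integral formula of Whitehead \cite{Wh}. It is classical in substance. We include a proof because we need it for sections, relative to the boundary, and in terms of integral potentials. By approximation, all sections and homotopies may be taken piecewise smooth.

\begin{prop}\label{prop:pont}
Let $M$ be as in Section~\ref{sec:helicity}. Let $E\to M$ be a flat oriented Euclidean bundle of rank three, with $\sigma$ as in Section~\ref{sec:sphere}. Let $n_0,n_1$ be unit sections which agree on the union $L$ of $\partial M$ and the 1-skeleton. Put $\omega_i=n_i^*\sigma$, and let $\Delta$ be the integer cocycle $\Delta(s)=\int_s(\omega_1-\omega_0)$.
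\begin{enumerate}
\item[(a)] If $[\Delta]=0$ in $H^2(M,\partial M;\ZZ)$, then $(\omega_0,\omega_1)$ has an integral potential.
\item[(b)] Every integral potential has integer helicity.
\item[(c)] The sections are homotopic relative to $\partial M$ if and only if some integral potential has helicity zero.
\end{enumerate}
\end{prop}

\begin{proof}
1) Let $G$ be a homotopy of unit sections relative to $\partial M$, with parameter $\tau\in[0,1]$. Write $G^*\sigma=\Omega_\tau+d\tau\wedge\eta_\tau$. From $d\sigma=0$ we get $\partial_\tau\Omega_\tau=d\eta_\tau$, and from $\sigma\wedge\sigma=0$ we get $\eta_\tau\wedge\Omega_\tau=0$. So $\alpha_\tau=\int_0^\tau\eta_r\,dr$ is a potential for $(\Omega_0,\Omega_\tau)$. By \eqref{eq:stokes},
\[
\frac{d}{d\tau}\Hel(\alpha_\tau)=\int\eta_\tau\wedge(\Omega_0+\Omega_\tau)+\int\alpha_\tau\wedge d\eta_\tau=2\int\eta_\tau\wedge\Omega_\tau=0.
\]
Thus $\alpha_G:=\alpha_1$ has helicity zero. Its integral over an edge $e$ is the signed area swept by $G$ on $[0,1]\times e$.

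2) Suppose that $G$ joins $n_0$ to $n_1$. Since $\Ss^2$ is simply connected, we may take $G$ constant on the vertices. As $n_0=n_1$ on each edge $e$, the image of $[0,1]\times e$ is then a 2-cycle, and its area is an integer. So $\alpha_G$ is integral. This proves the forward implication in (c).

3) Let $a\in C^1(M,\partial M;\ZZ)$ satisfy $\delta a=\Delta$. Choose a homotopy from $n_0|_L$ to itself, constant on $\partial M$ and on the vertices, which sweeps area $a(e)$ on each edge $e$. Extend it to a homotopy on $M$ from $n_0$ to some section $n$. By Stokes' formula, for every square $s$,
\[
\int_sn^*\sigma=\int_s\omega_0+\delta a(s)=\int_s\omega_1 .
\]
Since $n=n_1$ on $\partial s$, the two sections are homotopic on $s$ relative to $\partial s$. Prolong the homotopy, keeping it constant on $L$, until $n=n_1$ on the whole 2-skeleton. Call the total homotopy $G$. The edge integrals of $\alpha_G$ are given by $a$.

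4) On each cube $Q$, the pair $(n^*\sigma,\omega_1)$ has a potential $\gamma_Q$, because $H^2(Q,\partial Q)=0$. The sections $n$ and $n_1$ together define a map from the double of $Q$ to $\Ss^2$. By Whitehead's formula and Lemma~\ref{lem:pot}(c), its class $h_Q\in\pi_3(\Ss^2)=\ZZ$ equals $\Hel(\gamma_Q)$.

Now $\alpha=\alpha_G+\sum_Q\gamma_Q$ is a potential for $(\omega_0,\omega_1)$ with edge integrals $a$. This proves (a). By step 1 and Lemma~\ref{lem:pot}(a),
\[
\Hel(\alpha)=\sum_Qh_Q\in\ZZ .
\]
We may take for $a$ the edge integrals of any given integral potential, so Lemma~\ref{lem:pot}(b) gives (b).

5) The cochain $(h_Q)$ is the difference cochain of $n$ and $n_1$. Summation over the cubes identifies $H^3(M,\partial M;\ZZ)$ with $\ZZ$. So if $\Hel(\alpha)=0$, this cochain is a relative coboundary. By obstruction theory, $n$ is then homotopic to $n_1$ relative to $\partial M$, and hence so is $n_0$. This completes (c).
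\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} G. Bednik, \emph{Hopfions in lattice dimer model}, arXiv:1901.04527.

\bibitem{BF} M. A. Berger and G. B. Field, \emph{The topological properties of magnetic helicity}, J. Fluid Mech. 147 (1984), 133--148.

\bibitem{FA} J. M. Finn and T. M. Antonsen, \emph{Magnetic helicity: what is it and what is it good for?}, Comments Plasma Phys. Controlled Fusion 9 (1985), 111--126.

\bibitem{FHNQ} M. Freedman, M. B. Hastings, C. Nayak and X.-L. Qi, \emph{Weakly coupled non-Abelian anyons in three dimensions}, Phys. Rev. B 84 (2011), 245119; arXiv:1107.2731.

\bibitem{FKMS} J. Freire, C. J. Klivans, P. H. Milet and N. C. Saldanha, \emph{On the connectivity of spaces of three-dimensional domino tilings}, Trans. Amer. Math. Soc. 375 (2022), 1579--1605; arXiv:1702.00798.

\bibitem{KS} B. Khesin and N. C. Saldanha, \emph{Relative helicity and tiling twist}, arXiv:2408.00522.

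\bibitem{survey} C. J. Klivans and N. C. Saldanha, \emph{Domino tilings beyond 2D}, arXiv:2507.22625.

\bibitem{MS} P. H. Milet and N. C. Saldanha, \emph{Domino tilings of three-dimensional regions: flips, trits and twists}, arXiv:1410.7693.

\bibitem{Po} L. Pontryagin, \emph{A classification of mappings of the three-dimensional complex into the two-dimensional sphere}, Mat. Sbornik 9 (1941), 331--363.

\bibitem{Tu} V. G. Turaev, \emph{Euler structures, nonsingular vector fields, and torsions of Reidemeister type}, Math. USSR-Izv. 34 (1990), 627--662.

\bibitem{Wh} J. H. C. Whitehead, \emph{An expression of Hopf's invariant as an integral}, Proc. Nat. Acad. Sci. USA 33 (1947), 117--123.

\end{thebibliography}
\end{document}
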